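\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{fullpage}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Li}{\operatorname{Li}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\ #3&#4\end{smallmatrix}\right)}

\begin{document}
\title{Modularity of rank moments of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}

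\begin{abstract}
Bringmann completed the even moments of Dyson's rank to non-holomorphic modular forms and computed their images under lowering. We extend her theorem to absolute moments of odd and of complex order, for which the completions involve a second modular variable. We then prove an explicit transformation law under $\SL_2(\Z)$ for the moments attached to a large class of analytic weights. It yields a converse to her theorem: such a moment is algebraic over the ring of mixed mock modular forms if and only if the weight is an even polynomial.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

The generating function for partitions is $1/(q)_\infty=q^{\frac1{24}}/\eta(\tau)$, where $(q)_\infty:=\prod_{n\ge1}(1-q^n)$ and $\eta$ is Dedekind's modular form of weight $\frac12$. Throughout, $e(x):=e^{2\pi ix}$, $q:=e(\tau)$, $\tau\in\H$, and $v:=\im(\tau)$. Seeking a combinatorial reason for Ramanujan's congruences, Dyson \cite{Dy} attached to a partition its \emph{rank}, the difference between the largest part and the number of parts. Let $N(m,n)$ count the partitions of $n$ of rank $m$. By \cite{AS}, for $m\ne0$,
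\begin{equation}\label{ASD}
\sum_{n\ge0}N(m,n)q^n=\frac1{(q)_\infty}\sum_{n\ge1}(-1)^{n-1}q^{\frac{n(3n-1)}2+|m|n}(1-q^n).
\end{equation}
For a weight $f:\N_0\to\C$ we consider the moment generating function
\[
\mathcal N_f(q):=\sum_{n\ge0}\sum_{m\in\Z}f(|m|)N(m,n)q^n .
\]
For $s\in\C\setminus\{0\}$, the \emph{absolute moment} $\mathcal N_s$ is the case $f(0)=0$ and $f(m)=m^s$ for $m\ge1$. We also set $\mathcal N_0:=1/(q)_\infty$. Put $\phi(\mu):=f(\mu+\frac12)-f(\mu-\frac12)$ and, for odd $t\in\N$,
\[
F_\phi(\tau):=\sum_{n\ge1}\ \sum_{\mu\in\frac12+\N_0}(-1)^n\phi(\mu)\,q^{\frac{tn^2}2+n\mu}.
\]
Summing \eqref{ASD} over $|m|>\mu$ gives
\begin{equation}\label{NF}
(q)_\infty\,\mathcal N_f(q)=f(0)-2F_\phi(\tau)\qquad(t=3).
\end{equation}
In the same way $t=1$ corresponds to the crank, and $t\ge5$ to Garvan's higher ranks \cite{Ga}.

Much is known in even order. The $\mathcal N_{2\ell}$, introduced by Atkin and Garvan \cite{AG}, are the Taylor coefficients of a mock Jacobi form. They are built from quasimodular forms and derivatives of one mock modular form \cite{Br1,BGM}. In \cite[Theorem 1.1]{Br2}, Bringmann combined them to functions $r^+_{2\ell-1}$, completed these to modular objects $r_{2\ell-1}$ of weight $2\ell-\frac12$, and proved that
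\begin{equation}\label{Bring}
L(r_{2\ell-1})=i\sqrt{\frac{3v}2}\;\frac{\overline{\eta(\tau)}}{(\ell-1)!}\left(-\frac{\pi^2\widehat E_2}{2}\right)^{\ell-1}.
\end{equation}
Here $L:=-2iv^2\frac{\partial}{\partial\overline\tau}$, $E_2:=1-24\sum_{n\ge1}\sigma_1(n)q^n$, and $\widehat E_2:=E_2-\frac3{\pi v}$. This was developed further by Bringmann, Pandey, and van Ittersum \cite{BPI} and, for the higher ranks, by Rausch \cite{Ra} and by Jin and Jo \cite{JJ1,JJ2}. All of these papers treat even orders.

The absolute moments of other orders are not Taylor coefficients of the rank generating function. Those of odd order were introduced by Andrews, Chan, and Kim \cite{ACK}, and Bringmann and Mahlburg \cite{BM} determined their asymptotics. We know of no transformation law for them in the literature. In this paper we extend Bringmann's theorem beyond even orders and determine exactly which moments are mock modular.

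For $s\in\C$ let $\kappa\in s+2\Z$ satisfy $-1<\re(\kappa)\le1$. For $\tau,w\in\H$ define, with principal branches,
\begin{equation}\label{Ghat}
\widehat G_s(\tau,w):=\frac12\sum_{(n,m)\in\Z^2\setminus\{0\}}(-1)^{m+n+mn}\,\frac{e^{i\kappa\arg(nw+m)}}{(n\tau+m)^s}\,e^{-\frac{\pi t|n\tau+m|^2}{2v}} .
\end{equation}
The \emph{holomorphic limit} of such a function is obtained in two steps. First let $w\to+\infty$ along a horizontal line. Then, as in \cite{BPI}, regard $\overline\tau$ as an independent variable, write $\overline\tau=\tau-2iV$, and let $V\to\infty$ with $\tau$ fixed.

For $k\in\N$ and $t=3$ set
\begin{align}
r_{k-1}&:=\frac{(-1)^ki}{\pi\eta}\left(\sum_{0\le \ell<\frac k2}\frac{1}{\ell!}\left(-\frac{\pi^2\widehat E_2}{2}\right)^{\ell}\widehat G_{k-2\ell}-\frac{\delta_{2\mid k}}{2\,(\frac k2)!}\left(-\frac{\pi^2\widehat E_2}{2}\right)^{\frac k2}\right),\label{rdef}\\
r^+_{k-1}&:=(2\pi i)^{k-1}\sum_{\substack{j,\ell,n\ge0\\ j+2\ell+2n=k}}\frac{B_{2n}(\frac12)}{(2n)!\,\ell!\,j!}\left(\frac{E_2}8\right)^{\ell}q^{-\frac1{24}}\mathcal N_j\notag\\
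&\hspace{4cm}-\frac{i\,\delta_{2\nmid k}}{\pi\eta}\sum_{0\le\ell<\frac k2}\frac{\Li_{k-2\ell}(-1)}{\ell!}\left(-\frac{\pi^2E_2}{2}\right)^{\ell}.\label{rplus}
\end{align}
Here $B_n(x)$ is a Bernoulli polynomial, $\Li_s(-1)=(2^{1-s}-1)\zeta(s)$, and a term marked by $\delta$ is present only if the indicated condition holds. For even $k$, \eqref{rplus} is Bringmann's function. The first new case is $r_0^+=q^{-\frac1{24}}\mathcal N_1+\frac{i\log2}{\pi\eta}$. We write $\chi$ for the multiplier of $\eta$.

\begin{theorem}\label{main}
Let $k\in\N$, let $\kappa\in\{0,1\}$ with $\kappa\equiv k\pmod 2$, and put $J:=\lfloor\frac{k-1}2\rfloor$. Then $r_{k-1}$ has holomorphic limit $r^+_{k-1}$, and for $\gamma=\sm abcd\in\SL_2(\Z)$ we have
\[
r_{k-1}(\gamma\tau,\gamma w)=\chi(\gamma)^{-1}(c\tau+d)^{k-\frac12}\left(\frac{|cw+d|}{cw+d}\right)^{\kappa}r_{k-1}(\tau,w).
\]
Moreover, with $\Theta_0:=\sqrt{2v/3}\,|\eta|^2$ and $\Theta_1:=\widehat G_{-1}$,
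\begin{equation}\label{Lr}
L(r_{k-1})=\frac{3i(-1)^k}{2\,J!}\,\frac{\Theta_\kappa}{\eta}\left(-\frac{\pi^2\widehat E_2}{2}\right)^{J}.
\end{equation}
If $k$ is even, then $r_{k-1}$ is independent of $w$ and equals the completion in \cite{Br2}.
\end{theorem}

Theorem \ref{main} follows from a result for complex orders. Write $F_s:=F_\phi$ for $\phi(\mu)=\mu^{s-1}$. By \eqref{NF}, this is essentially the moment with weight $f(m)=\sum_{0<\mu<m}\mu^{s-1}$, which takes over the role of the Bernoulli polynomial.

\begin{theorem}\label{complex}
For $s\in\C$ and odd $t\in\N$, the holomorphic limit of $\widehat G_s$ is
\[
G_s(\tau):=\Li_s(-1)+\frac{(-2\pi i)^s}{\Gamma(s)}F_s(\tau).
\]
For $\gamma=\sm abcd\in\SL_2(\Z)$ we have
\[
\widehat G_s(\gamma\tau,\gamma w)=(c\tau+d)^se^{-i\kappa\arg(cw+d)}\,\widehat G_s(\tau,w),\qquad L\big(\widehat G_s\big)=\frac{\pi t}2\,\widehat G_{s-2}.
\]
\end{theorem}

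\begin{remark}
Eguchi and Sugawara \cite{ES} wrote completed Appell functions as lattice sums with a Gaussian factor, and for $s\in2\N$ the sum \eqref{Ghat} is a Taylor coefficient of a series of their type. Completions with a second modular variable were introduced by Bringmann and Nazaroglu \cite{BN} for false theta functions. For $s\in-\N_0$ the function $G_s$ is constant, so Theorem \ref{complex} says nothing about $F_s$. These orders are included in the remaining theorems.
\end{remark}

We next determine how the $q$-series themselves transform. Call $\phi$, and also $f$, \emph{admissible} if for some $R>0$ the values $\phi(\mu)$ with $\mu>R$ are those of a holomorphic function of polynomial growth on the complement of the half-strip $\{\re(x)\le R,\ |\im(x)|\le R\}$. Examples are $f(m)=m^s(\log m)^j$ with $s\in\C$ and $j\in\N_0$, rational functions, and $\phi(\mu)=\mu^{s-1}$. Finitely many values may be changed at will.

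For $\nu\in\{\frac12,\frac32,\dots,t-\frac12\}$ we need the partial theta functions
\[
\psi_\nu(\tau):=\sum_{j\ge0}(-1)^jq^{\frac{(\nu+tj)^2}{2t}} .
\]

\begin{theorem}\label{law}
Let $\phi$ be admissible, $t\in\N$ odd, $\gamma=\sm abcd\in\SL_2(\Z)$ with $c>0$, and $z:=c\tau+d$. Then
\[
F_\phi(\gamma\tau)=F_{\phi_\gamma(\,\cdot\,;z)}(\tau)+\sum_{0<\nu<t}\psi_\nu(\tau)h_\nu(z)+h_0(z).
\]
Here $\phi_\gamma(\mu;z)$, $h_\nu(z)$, and $h_0(z)$ are the integrals \eqref{phig}, \eqref{hnu}, and \eqref{h0}, which are holomorphic for $z\in\C\setminus(-\infty,0]$.
\end{theorem}

In integral order the first term is a finite combination of moments.

\begin{corollary}\label{intlaw}
For $k\in\N$ we have
\[
F_k(\gamma\tau)=z^k\sum_{0\le j<\frac k2}\frac{(k-1)!}{j!\,(k-1-2j)!}\left(\frac{itc}{4\pi z}\right)^jF_{k-2j}(\tau)+\sum_{0<\nu<t}\psi_\nu(\tau)h_\nu(z)+h_0(z).
\]
\end{corollary}

\begin{remark}
Theorem \ref{law} is an analogue, for the rank, of the period relation for Eisenstein series of complex weight \cite{LZ,BC}. Its error term has the shape known from quantum modular forms of depth two \cite{BKM}. Transformation laws of other theta series with sign factors are proved in \cite{BCN,Mu}.
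\end{remark}

Our last theorem is a converse to Bringmann's. Let $\mathcal A$ be the $\C$-algebra generated by the rational powers of $q$ and by all mock modular forms, of all weights and levels, together with their derivatives (see Subsection \ref{HMF}). It contains the mixed mock modular forms.

\begin{theorem}\label{converse}
For an admissible weight $f$ the following are equivalent:
\begin{enumerate}
\item $f$ is an even polynomial;
\item $\mathcal N_f\in\mathcal A$;
\item $\mathcal N_f$ is algebraic over $\mathcal A$.
\end{enumerate}
\end{theorem}

The proof also applies to $\operatorname{ospt}(n)$, the first positive crank moment minus the first positive rank moment \cite{ACK}.

\begin{corollary}\label{trans}
Every non-trivial finite linear combination of the $\mathcal N_s$ with $s\in\C\setminus2\N_0$ is transcendental over $\mathcal A$. So is $\sum_{n\ge1}\operatorname{ospt}(n)q^n$.
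\end{corollary}

We do not decide whether these $\mathcal N_s$ are jointly algebraically independent over $\mathcal A$.

Section \ref{prelim} contains the analytic tools. We construct the completions in Section \ref{compl}, prove the transformation law in Section \ref{seclaw}, and deduce the converse theorem in Section \ref{secconv}. The last two sections do not use Section \ref{compl}.

\section{Preliminaries}\label{prelim}

The letter $C$ denotes positive constants which may change from line to line.

\subsection{Harmonic Maass forms}\label{HMF}
We use harmonic Maass forms with cuspidal shadow, as in \cite{BF,Br2}. We allow any weight $k\in\frac12\Z$, any subgroup of finite index in $\SL_2(\Z)$, and any multiplier of finite order. Such a form decomposes as
\[
g(\tau)+\int_{-\overline\tau}^{i\infty}\sigma(x)(x+\tau)^{-k}dx,
\]
where $\sigma$ is a cusp form of weight $2-k$. The holomorphic part $g$ is called a \emph{mock modular form}. The case $\sigma=0$ gives the weakly holomorphic modular forms. Let $g_1$ and $\sigma_1$ belong to the harmonic Maass form obtained by slashing with $S:=\sm0{-1}10$. Substituting $x\mapsto-\frac1x$ in the integral gives
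\begin{equation}\label{period}
g\left(-\frac1\tau\right)=\tau^kg_1(\tau)+\int_0^{i\infty}\sigma_1(x)\left(1+\frac x\tau\right)^{-k}dx .
\end{equation}
The algebra $\mathcal A$ is stable under differentiation, $\tau\mapsto\tau+1$, and $\tau\mapsto\frac\tau3$. Each of its elements has a period in $\N$.

\subsection{Gevrey expansions}
Consider functions on an open sector which are defined and holomorphic for large $|\tau|$ in each closed subsector. Such a function $h$ is \emph{Gevrey} if there are $c_j\in\C$ such that, for large $|\tau|$ in each closed subsector,
\[
\Big|h(\tau)-\sum_{0\le j<n}c_j\tau^{-j}\Big|\le C^{n+1}n!\,|\tau|^{-n}\qquad\text{for all } n\in\N_0 .
\]
Gevrey functions form a ring which is stable under differentiation and $\tau\mapsto\tau+1$. Watson's uniqueness theorem states that $h=0$ if all $c_j$ vanish and the opening of the sector exceeds $\pi$ (see \cite[Chapter 4]{Ba}).

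Let $\mathcal H$ be the ring generated by $\sqrt\tau$ and the Gevrey functions on $-\frac\pi2<\arg\tau<\frac{3\pi}2$. Define $\mathcal H'\supset\mathcal H$ in the same way with the sector $-\frac\pi2<\arg\tau<\pi$. Let $\mathcal B$ be the ring generated by $\mathcal A$ and $\mathcal H$. It lies in the integral domain of holomorphic functions defined for $\tau\in\H$ with $|\tau|$ large. We say that a function $Y$ in this domain has \emph{leading coefficient $p$ in degree $\alpha\in\R$} if, for some $M\in\N$,
\[
\lim_{n\to\infty}(Mn)^{-\alpha}\,Y(\tau+Mn)=p(\tau)\qquad\text{for all }\tau\in\H .
\]
Limits of this kind are modelled on those in Zagier's modularity conjecture \cite{Za}.

\begin{lemma}\label{lead}
\begin{enumerate}
\item The ring $\mathcal B$ is stable under $\tau\mapsto\tau+1$ and contains $g(-\frac1\tau)$ for all $g\in\mathcal A$.
\item Let $g_j\in\mathcal A$ be linearly independent over $\C$, and let $h_j\in\mathcal H'$ be not all zero. Then the finite sum $\sum_j g_jh_j$ has a non-zero leading coefficient in $\mathcal A$. In particular, it is non-zero.
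\item If $Y$ is algebraic over $\mathcal B$ and has leading coefficient $p$, then $p$ is algebraic over $\mathcal A$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Both $\mathcal A$ and $\mathcal H$ are stable under the shift and under differentiation. Since $g'(-\frac1\tau)=\tau^2\frac d{d\tau}g(-\frac1\tau)$, it suffices to treat powers of $q$ and mock modular forms. The function $e(-\frac\alpha\tau)$ is holomorphic at $\infty$, hence Gevrey. In \eqref{period}, $\arg(\frac x\tau)$ stays away from $\pm\pi$ on closed subsectors. There the $n$-th Taylor remainder of $(1+\frac x\tau)^{-k}$ is at most $C^{n+1}|\frac x\tau|^n(1+|x|)^{|k|}$ for $|\tau|\ge1$. As $\sigma_1$ decays exponentially at $0$ and $i\infty$, the integral is Gevrey.

(2) Each element of $\mathcal H'$ has the form $\tau^n(h+\sqrt\tau\,\widetilde h)$ with $h$ and $\widetilde h$ Gevrey. By Watson's theorem, each non-zero $h_j$ is thus asymptotic to some $c_j\tau^{\alpha_j}$ with $c_j\ne0$. In degree $\alpha:=\max\alpha_j$ the leading coefficient is $\sum_{\alpha_j=\alpha}c_jg_j\neq0$.

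(3) Let $p$ occur in degree $\alpha$, and take a relation $\sum_{j\in I}b_jY^j=0$ with non-zero $b_j\in\mathcal B$. By (2), $b_j$ has a non-zero leading coefficient $p_j\in\mathcal A$ in some degree $\alpha_j$. In the limit we obtain $\sum p_jp^j=0$, summed over those $j\in I$ for which $\alpha_j+j\alpha$ is maximal.
\end{proof}

\subsection{A false theta function}
Set $\psi(\tau):=\sum_{j\ge0}(-1)^jq^{\frac12(j+\frac12)^2}$. By Fabry's gap theorem, $\R$ is its natural boundary.

\begin{proposition}\label{false}
The function $\psi$ is transcendental over $\mathcal A$.
\end{proposition}

\begin{proof}
With $\theta:=\arg\tau$, consider the Mordell integrals
\[
H_\alpha(\tau):=\int_0^{e^{i\alpha}\infty}\frac{e^{\pi iy^2/\tau}}{\cosh(\pi y)}\,dy\qquad(0\le2\alpha-\theta\le\pi,\ \cos\alpha\ne0).
\]
Those with $|\alpha|<\frac\pi2$ define a single holomorphic function $H$ on $|\theta|<\pi$. For $\alpha=\frac\theta2$ the $n$-th Taylor remainder of the exponential is at most $(\pi|y|^2/|\tau|)^n/n!$. Since $(2n)!\le4^nn!^2$, it follows that $H\in\mathcal H'$.

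Now let $\tau\in\H$ and $\frac\theta2<\alpha<\frac\pi2<\alpha'<\frac{\theta+\pi}2$. The residues at $y=i(j+\frac12)$ give
\begin{equation}\label{H1}
H(\tau)-H_{\alpha'}(\tau)=2\psi\left(-\tfrac1\tau\right).
\end{equation}
The integrand is even, so $H+H_{\alpha'}=H_\alpha-H_{\alpha'-\pi}$ is an integral over a path in $\re(y)\ge0$. Translate this path by $1$, expand $1/\cosh(\pi y)=2\sum_{j\ge0}(-1)^je^{-2\pi(j+\frac12)y}$, and evaluate the Gaussian integrals. The result is $H+H_{\alpha'}=2e^{\frac{\pi i}4}\sqrt\tau\,\psi$. We thus obtain the classical relation
\begin{equation}\label{H2}
H(\tau)=\psi\left(-\tfrac1\tau\right)+e^{\frac{\pi i}4}\sqrt\tau\,\psi(\tau).
\end{equation}

Suppose that $\psi$ is algebraic over $\mathcal A$. By \eqref{H2} and Lemma \ref{lead} (1), $H$ is algebraic over $\mathcal B$. Write a relation as $\sum_jg_jP_j(H)=0$ with linearly independent $g_j\in\mathcal A$ and non-zero $P_j\in\mathcal H[x]$. Lemma \ref{lead} (2) gives $P_j(H)=0$, so $H$ is algebraic over $\mathcal H$.

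Clear denominators in its minimal polynomial. The coefficients are holomorphic near all sufficiently negative real numbers. Near such a point at which neither the top coefficient nor the discriminant vanishes, all roots are holomorphic. Hence $H$ extends across an interval of the negative real axis. For $\theta>\frac\pi2$ we may take $\alpha'=\frac{3\pi}4$ in \eqref{H1}, and $H_{3\pi/4}$ is holomorphic on $\re(\tau)<0$. So $\psi$ extends across a real interval, which is a contradiction.
\end{proof}

\subsection{The kernel of an admissible weight}
For admissible $\phi$ and $u\in\H$ put
\[
K(u):=\sum_{\mu\in\frac12+\N_0}\phi(\mu)e(\mu u).
\]
Then $K(u+1)=-K(u)$ and
\begin{equation}\label{FK}
F_\phi(\tau)=\sum_{n\ge1}(-1)^nq^{\frac{tn^2}2}K(n\tau).
\end{equation}
We continue $K$ by Lindel\"of's method \cite{Li}.

\begin{lemma}\label{kernel}
The function $K$ extends holomorphically to $\Omega:=\C\setminus((-\infty,-1]\cup[0,\infty))$, where
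\[
K(u)\ll e^{C|u|}\min\{1,\operatorname{dist}(u,\partial\Omega)\}^{-C}.
\]
\end{lemma}

\begin{proof}
Fix an integer $M>R$. Let $\mathcal C_\pm$ run from $M$ to $M\pm iM$ and then horizontally to $+\infty$. For $u\in\H$ the residue theorem gives
\[
\sum_{\mu>M}\phi(\mu)e(\mu u)=\left(\int_{\mathcal C_-}-\int_{\mathcal C_+}\right)\frac{\phi(x)e(xu)}{1+e(-x)}\,dx .
\]
The integrand is $\ll|x|^C|e(x(u+1))|$ for $\im(x)\ge M$, and $\ll|x|^C|e(xu)|$ for $\im(x)\le-M$. Rotate the infinite part of $\mathcal C_\pm$ to the direction $\pm\alpha$, with $0\le\alpha\le\pi$. The integral over $\mathcal C_+$ then converges if $\im(e^{i\alpha}(u+1))>0$, and that over $\mathcal C_-$ if $\im(e^{-i\alpha}u)>0$. The maxima of these two quantities over $\alpha$ are the distances from $u$ to $(-\infty,-1]$ and to $[0,\infty)$, respectively. This gives both the continuation and the bound, since the remaining terms $\mu<M$ form an entire function of exponential type.
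\end{proof}

By $K(u+1)=-K(u)$, the corresponding statement holds for the continuation through any interval $(j,j+1)$. In general, different intervals give different branches in the lower half-plane.

\section{Modular completions}\label{compl}

\subsection{Proof of Theorem \ref{complex}}
The series \eqref{Ghat} and its derivatives converge absolutely and locally uniformly. Write $\lambda:=n\tau+m$. Since $|\arg\lambda-\arg(nw+m)|<\pi$, we have
\[
j_{n,m}(\tau,w):=\lambda^se^{-i\kappa\arg(nw+m)}=|\lambda|^\kappa\lambda^{s-\kappa}\exp\left(i\kappa\arg\frac{n\tau+m}{nw+m}\right),
\]
where $s-\kappa\in2\Z$. Put $(n',m'):=(n,m)\gamma$, so that $n\gamma\tau+m=\frac{n'\tau+m'}{c\tau+d}$. Then
\[
\arg\frac{n\gamma\tau+m}{n\gamma w+m}=\arg\frac{n'\tau+m'}{n'w+m'}-\arg\frac{c\tau+d}{cw+d},
\]
because both sides are continuous on $\H^2$, agree modulo $2\pi$, and vanish for $\tau=w$. Thus $j_{n,m}(\gamma\tau,\gamma w)=j_{n',m'}(\tau,w)/j_{c,d}(\tau,w)$. Moreover $|n\gamma\tau+m|^2/\im(\gamma\tau)=|n'\tau+m'|^2/v$. The sign $(-1)^{m+n+mn}$ is also invariant, as it equals $1$ exactly on $2\Z^2$. This proves the transformation law. The formula for $L(\widehat G_s)$ follows from $L(|\lambda|^2/v)=-\lambda^2$, since $s$ and $s-2$ have the same $\kappa$.

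We turn to the holomorphic limit. As $j_{-n,-m}=j_{n,m}$, we may drop the factor $\frac12$ and sum over the pairs with $n>0$ and those with $n=0<m$. For these $\arg(nw+m)\to0$ as $w\to+\infty$, and dominated convergence applies. From $\overline\lambda=\lambda-2inv$ we get
\begin{equation}\label{gauss}
(-1)^{mn}e^{-\frac{\pi t|\lambda|^2}{2v}}=q^{\frac{tn^2}2}e^{-\frac{\pi t\lambda^2}{2v}} .
\end{equation}
Writing $\overline\tau=\tau-2iV$ replaces $v$ by $V$ on the right-hand side. For $V\ge v$, Poisson summation in $m$ turns our function into
\begin{equation}\label{fourier}
\sum_{m\ge1}\frac{(-1)^m}{m^s}e^{-\frac{\pi tm^2}{2V}}+\sum_{n\ge1}\ \sum_{\mu\in\frac12+\Z}(-1)^nW(\mu;V)\,q^{\frac{tn^2}2+n\mu},
\end{equation}
where, for any $y>0$,
\[
W(\mu;V):=\int_{\R+iy}x^{-s}e^{-\frac{\pi tx^2}{2V}}e(-\mu x)\,dx .
\]
The first sum in \eqref{fourier} tends to $\Li_s(-1)$ by Mellin inversion, because $s\mapsto\Li_s(-1)$ is entire and grows polynomially in vertical strips.

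For $\mu<0$, the choice $y=2V|\mu|/t$ gives $W(\mu;V)\ll(V|\mu|)^Ce^{-2\pi V\mu^2/t}$. Since $|q^{tn^2/2+n\mu}|=e^{-\pi v(tn+\mu)^2/t}e^{\pi v\mu^2/t}$, the total contribution of these terms tends to $0$.

For $\mu>0$, bend the path to the two rays leaving $\frac i\mu$ in the directions $\frac{9\pi}8$ and $-\frac\pi8$, continuing $x^{-s}$ from $\H$. On these rays the Gaussian is bounded uniformly in $\mu$ and $V\ge v$, while $e(-\mu x)$ decays exponentially. Substituting $x\mapsto\frac x\mu$ shows that $W(\mu;V)\ll\mu^{\re(s)-1}$ uniformly in $V$. By Hankel's formula, $W(\mu;V)\to\frac{(-2\pi i)^s}{\Gamma(s)}\mu^{s-1}$. Hence \eqref{fourier} tends to $G_s$. \qed

\subsection{Proof of Theorem \ref{main}}
The transformation law follows from Theorem \ref{complex}, because $\widehat E_2$ transforms with weight $2$. To find the holomorphic limit, we use
\[
\frac1{(k-1)!}\sum_{0<\mu<m}\mu^{k-1}=\frac{B_k(m+\frac12)-B_k(\frac12)}{k!}=\sum_{0\le n<\frac k2}\frac{B_{2n}(\frac12)}{(2n)!}\frac{m^{k-2n}}{(k-2n)!}.
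\]
Together with \eqref{NF} this gives
\[
G_k=\Li_k(-1)-\frac{(-2\pi i)^k}2(q)_\infty\sum_{0\le n<\frac k2}\frac{B_{2n}(\frac12)}{(2n)!}\frac{\mathcal N_{k-2n}}{(k-2n)!}.
\]
For even $k$, the constant $\Li_k(-1)=-\frac{(2\pi i)^k}{2\,k!}B_k(\frac12)$ is the missing term $n=\frac k2$. Replacing $\widehat G_{k-2\ell}$ by $G_{k-2\ell}$ and $\widehat E_2$ by $E_2$ in \eqref{rdef} therefore yields \eqref{rplus}.

Next put $X:=-\frac{\pi^2}2\widehat E_2$, so that $L(X)=-\frac{3\pi}2$. By Theorem \ref{complex}, the sum telescopes under lowering:
\[
L\left(\sum_{\ell=0}^J\frac{X^\ell}{\ell!}\widehat G_{k-2\ell}\right)=\frac{3\pi}2\frac{X^J}{J!}\widehat G_{-\kappa}.
\]
This proves \eqref{Lr} for odd $k$. For even $k$, the last term in \eqref{rdef} changes $\widehat G_0$ to $\widehat G_0+\frac12$. By \eqref{gauss} and Poisson summation,
\[
\widehat G_0+\frac12=\frac12\sqrt{\frac{2v}3}\sum_{\mu\in\frac12+\Z}\overline{q^{\mu^2/6}}\sum_{n\in\Z}(-1)^nq^{\frac{(3n+\mu)^2}6}=\Theta_0,
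\]
as the inner sum equals $(\frac{12}{2\mu})\eta$. So \eqref{Lr} holds in this case too.

It remains to compare with \cite{Br2} for even $k$. Then $\kappa=0$, so $w$ does not occur. By \cite[(4.1)]{Br2}, Bringmann's completion is $r_{k-1}^++r^-_{k-1}$, where $r^-_{k-1}$ is the coefficient of $x^{k-1}$ in
\[
e^{-\frac{\pi^2}2E_2x^2}\sum_{n\in-\frac16+\Z}\left(\sgn(n)-\operatorname{erf}\left(\sqrt{6\pi v}\left(n+\frac x{2iv}\right)\right)\right)(-1)^{n-\frac56}q^{-\frac{3n^2}2}e(-3nx).
\]
If $v$ is replaced by a large $V$, then the $n$-th term of this coefficient is $\ll|n|^Ce^{-6\pi n^2V}|q|^{-3n^2/2}$. So $r^-_{k-1}$ has holomorphic limit $0$. The difference of the two completions is holomorphic in $(\tau,\overline\tau)\in\H\times(-\H)$. By \eqref{Bring} and \eqref{Lr} it is independent of $\overline\tau$. It therefore equals its holomorphic limit, which is $0$. \qed

\section{The transformation law}\label{seclaw}

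\subsection{The integrals}
Fix $\gamma$ with $c>0$. For $j\in\Z$ and $\nu\in\frac12+\N_0$ set
\begin{gather*}
K_j(y):=(-1)^je\left(\frac{taj^2}{2c}\right)K\left(\frac{aj+y}c\right),\qquad \Phi_\nu(y):=\frac1c\sum_{j\bmod c}e\left(-\frac{\nu j}c\right)K_j(y),\\
\Psi_\nu(y):=e\left(\frac{d\nu^2}{2tc}\right)\Phi_\nu\left(y-\frac\nu t\right).
\end{gather*}
We have $K_{j+c}=(-1)^{a+c+ac}K_j=-K_j$, so the sums over $j\bmod c$ here and below are well-defined.

Let $z\in\C\setminus(-\infty,0]$ and $\theta:=\arg z$. Choose $\beta$ and $\delta$ with
\begin{equation}\label{choice}
\frac{\pi-\theta}2<\beta<\min\{\pi,\pi-\theta\},\qquad 0<\delta<\min\left\{1,\frac{\sin(\theta+\beta)}{|z|\sin\beta}\right\}.
\end{equation}
Then $0<\theta+\beta<\pi<\theta+2\beta<2\pi$. For $x\in\R$ we write $\int_{(x)}$ for the integral upwards along $x+e^{i\beta}\R$. \emph{The integrand is always continued along this line from the upper half-plane.} Define
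\begin{align}
\phi_\gamma(\mu;z)&:=z\left(\int_{(-\frac12)}-\int_{(\frac12)}\right)K(u)\,e\left(-z\left(\mu u+\frac{tcu^2}2\right)\right)du,\label{phig}\\
h_\nu(z)&:=-z\int_{(0)}\Psi_\nu(y)\,e\left(-\frac{tzy^2}{2c}\right)dy,\label{hnu}\\
h_0(z)&:=z\int_{(-\delta)}\ \sum_{j\bmod c}\frac{K_j(y)}{2ic\sin\left(\frac{\pi(zy+j)}c\right)}\,e\left(-\frac{tzy^2}{2c}\right)dy.\label{h0}
\end{align}
The Gaussians decay along these lines, so the integrals converge by Lemma \ref{kernel}. In \eqref{h0}, $zy$ meets $\R$ only at $-\delta|z|\sin\beta/\sin(\theta+\beta)\in(-1,0)$, so the path avoids the poles. By Cauchy's theorem the integrals do not depend on the choices in \eqref{choice}. These choices can be kept fixed locally in $z$, so all three functions are holomorphic on $\C\setminus(-\infty,0]$.

\begin{lemma}\label{growth}
For fixed $z$ we have $\phi_\gamma(\mu;z)\ll\mu^C$. If $\gamma=S$, then uniformly for $|z|\ge1$ and $|\arg z|\le\frac\pi8$,
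\[
\phi_S(\mu;z)\ll(\mu|z|)^C,\qquad h_\nu(z)\ll|z|^C,\qquad h_0(z)\ll|z|^C .
\]
\end{lemma}

\begin{proof}
Move the lines in \eqref{phig} to $\mp\varepsilon$, where $\varepsilon:=(4\mu(1+|z|))^{-1}$, and replace their upper halves by the upper semicircle $|u|=\varepsilon$. On the new path $e(-z\mu u)\ll1$, because $\sin(\theta+\beta)>0$. Lemma \ref{kernel} gives $K(u)\ll\varepsilon^{-C}e^{C|u|}$ there. The Gaussian absorbs the factor $e^{C|u|}$, which proves the first claim. In the given sector we may take $\beta=\frac{3\pi}4$, and the estimates are then uniform.

The bound for $h_\nu$ is immediate. For $h_0$ take $\delta=\frac1{4|z|}$. Then $zy$ stays at a distance $\gg1$ from $\Z$, so $|\sin(\pi zy)|\gg1$, and $K(y)\ll|z|^Ce^{C|y|}$ on the path.
\end{proof}

\subsection{Proof of Theorem \ref{law}}
As in Watson's treatment of the third order mock theta functions \cite{Wa}, we begin by writing the series as a contour integral. Now $z=c\tau+d$, so $0<\theta<\pi$. Since $\gamma\tau=\frac ac-\frac1{cz}$, equation \eqref{FK} gives
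\[
F_\phi(\gamma\tau)=\sum_{n\ge1}K_n(y_n)\,e\left(-\frac{tzy_n^2}{2c}\right),\qquad y_n:=-\frac nz .
\]
Let $U(y)$ be the integrand in \eqref{h0}. The $n$-th summand equals $2\pi iz\operatorname{Res}_{y=y_n}U(y)$.

Choose $\beta'$ with $\pi-\theta<\beta'<\pi-\frac\theta2$. The open sector with vertex $-\delta$ between the directions $\beta$ and $\beta'$ lies in $\H$, and the Gaussian decays in it. The points of $\frac1z\Z$ which it contains are exactly the $y_n$ with $n\ge1$. So $F_\phi(\gamma\tau)$ is $z$ times the integral of $U$ over its boundary. Subtracting \eqref{h0}, we obtain
\[
F_\phi(\gamma\tau)=h_0(z)+z\int_{\mathcal V}U(y)\,dy,
\]
where $\mathcal V$ runs from $-\delta+e^{i\beta'}\infty$ to $-\delta$ and then to $-\delta-e^{i\beta}\infty$.

On $\mathcal V$ we have $\im(zy)\le-\delta\im(z)<0$. We may therefore insert the expansion $\frac1{2i\sin(\pi x)}=\sum_{\nu\in\frac12+\N_0}e(-\nu x)$, valid for $\im(x)<0$, and integrate termwise. The individual terms have no poles in the sector, so in each of them we can rotate the first ray back to the direction $\beta$. This yields
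\begin{equation}\label{sumI}
F_\phi(\gamma\tau)=h_0(z)-z\sum_{\nu\in\frac12+\N_0}I_\nu(-\delta),
\end{equation}
where
\[
I_\nu(x):=\int_{(x)}\Phi_\nu(y)\,e\left(-\frac zc\left(\frac{ty^2}2+\nu y\right)\right)dy .
\]
By Lemma \ref{kernel}, $I_\nu$ is locally constant on $\R\setminus\Z$. Moving to the saddle point $-\frac\nu t\notin\Z$ gives
\begin{equation}\label{move}
I_\nu(-\delta)=I_\nu\left(-\tfrac\nu t\right)+\sum_{1\le n<\frac\nu t}\left(I_\nu\left(-n+\tfrac12\right)-I_\nu\left(-n-\tfrac12\right)\right).
\end{equation}

We first compute the jump at $-n$. Only the term of $\Phi_\nu$ with $aj\equiv n\pmod c$ contributes, and we represent it by $j=dn$. Substitute $y=-n+cu$, and put $\mu:=\nu-tn>0$ and $Q:=\frac{tn^2}2+n\mu$. Using $ad=1+bc$ and the fact that $b+d+bd$ is odd, we find
\begin{align*}
e\left(-\frac{\nu dn}c\right)K_{dn}(y)&=(-1)^{n(b+d+bd)}e\left(\frac dc\left(\frac{tn^2}2-\nu n\right)\right)K(u)=(-1)^ne\left(-\frac{dQ}c\right)K(u),\\
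\frac{ty^2}2+\nu y&=-Q+c\left(\mu u+\frac{tcu^2}2\right).
\end{align*}
Since $e(\frac{(z-d)Q}c)=q^Q$, it follows that
\begin{equation}\label{jump}
-z\left(I_\nu\left(-n+\tfrac12\right)-I_\nu\left(-n-\tfrac12\right)\right)=(-1)^n\phi_\gamma(\mu;z)\,q^{\frac{tn^2}2+n\mu}.
\end{equation}
As $\nu$ and $n$ vary, $(n,\mu)$ runs once through $\N\times(\frac12+\N_0)$. By Lemma \ref{growth}, the terms \eqref{jump} sum absolutely to $F_{\phi_\gamma(\,\cdot\,;z)}(\tau)$.

For the first term in \eqref{move}, completing the square gives
\begin{equation}\label{saddle}
-zI_\nu\left(-\tfrac\nu t\right)=q^{\frac{\nu^2}{2t}}h_\nu(z).
\end{equation}
We claim that $h_{\nu+t}=-h_\nu$. Indeed,
\[
\Psi_\nu(y)=\frac1c\sum_{j\bmod c}(-1)^je\left(\frac{t^2aj^2-2t\nu j+d\nu^2}{2tc}\right)K\left(\frac{aj+y-\frac\nu t}c\right).
\]
Replace $(\nu,j)$ by $(\nu+t,j+d)$. The argument of $K$ increases by $b$, and the numerator in the exponential increases by $t^2bc(2j+d)$. Hence $\Psi_{\nu+t}=(-1)^{b+d+bd}\Psi_\nu=-\Psi_\nu$. So the terms \eqref{saddle} sum absolutely to $\sum_{0<\nu<t}\psi_\nu(\tau)h_\nu(z)$. Inserting both contributions into \eqref{sumI} proves the theorem. \qed

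\subsection{Proof of Corollary \ref{intlaw}}
For $\phi(\mu)=\mu^{k-1}$ the kernel is meromorphic:
\begin{equation}\label{Kpoly}
K(u)=\left(\frac1{2\pi i}\frac d{du}\right)^{k-1}\frac i{2\sin(\pi u)}=\frac{(k-1)!}{(-2\pi iu)^k}+O(1)\qquad(u\to0).
\end{equation}
Thus \eqref{phig} is $-2\pi iz$ times the residue at $u=0$. With $x=-2\pi iu$, this equals $(k-1)!\,z$ times the coefficient of $x^{k-1}$ in $\exp(z\mu x+\frac{itcz}{4\pi}x^2)$. Expanding the exponential gives the claim. \qed

\section{The converse theorem}\label{secconv}

\subsection{Proof of Theorem \ref{converse}}
The implication $(1)\Rightarrow(2)$ is known. By \cite{AG}, each $q^{-\frac1{24}}\mathcal N_{2\ell}$ is a linear combination of derivatives of $q^{-\frac1{24}}\mathcal N_2$ and of quasimodular forms divided by $\eta$. By \cite{Br1}, $q^{-\frac1{24}}\mathcal N_2$ is a mock modular form up to terms of the latter kind. Since $(2)\Rightarrow(3)$ is trivial, it remains to prove $(3)\Rightarrow(1)$.

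We apply Theorem \ref{law} with $t=3$ and $\gamma=S$:
\begin{equation}\label{Slaw}
F_\phi\left(-\tfrac1\tau\right)=F_{\phi_S(\,\cdot\,;\tau)}(\tau)+h_0(\tau)+\sum_{\nu\in\{\frac12,\frac32,\frac52\}}\psi_\nu(\tau)h_\nu(\tau).
\end{equation}
Here $\psi_{3/2}(\tau)=\psi(3\tau)$ and
\[
h_{3/2}(\tau)=-\frac\tau2\int_{(0)}D(y)\,e\left(-\frac{3\tau y^2}2\right)dy,\qquad D(y):=K\left(-\tfrac12+y\right)+K\left(-\tfrac12-y\right),
\]
with the branch of $K$ on $\Omega$. We first show that (3) forces $D=0$, and then that $D=0$ implies (1).

Assume (3), and suppose that $D\ne0$. If $D$ vanishes to order $2j$ at $0$, then Laplace's method gives
\[
h_{3/2}(\tau)\sim c_0\tau^\alpha\qquad\left(\tau\to\infty,\ |\arg\tau|\le\tfrac\pi8\right),
\]
with $\alpha=\frac12-j$ and $c_0\ne0$. We isolate this term with a difference operator. Let $T$ denote the shift $\tau\mapsto\tau+1$ and put $\omega_0:=e(\frac38)$. For a large integer $M$, let $P(x)$ be the constant multiple of $\big(\frac{x^{24}-1}{x-\omega_0}\big)^M$ with $P(\omega_0)=1$. Set
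\[
Y(\tau):=P(T)\left(F_\phi\left(-\tfrac1\tau\right)\right).
\]
By \eqref{NF}, $F_\phi$ is algebraic over $\mathcal A$. So $Y$ is algebraic over $\mathcal B$ by Lemma \ref{lead} (1).

If $Tp=\omega p$, then $P(T)(ph)=p\cdot P(\omega T)h$. Suppose that $\omega^{24}=1$ and $\omega\ne\omega_0$, so that $(T-1)^M$ divides $P(\omega T)$. If $h$ is holomorphic and $O(|\tau|^C)$ in the sector of Lemma \ref{growth}, then Cauchy's estimate for $h^{(M)}$ gives $P(\omega T)h\ll|\tau|^{C-M}$ as $\tau\to+\infty$ on a horizontal line.

We apply this with $\omega=e(\frac1{24})$ to the terms $\nu\in\{\frac12,\frac52\}$ in \eqref{Slaw}. With $\omega=1$ it applies to $h_0$ and to each term $\phi_S(\mu;\tau)q^{3n^2/2+n\mu}$. The latter bounds are polynomial in $\mu$ by Lemma \ref{growth}, so they can be summed. For the remaining term we have $T\psi_{3/2}=\omega_0\psi_{3/2}$ and $P(\omega_0T)h_{3/2}\sim c_0\tau^\alpha$. Hence, for $M>C-\alpha$, the function $Y$ has leading coefficient $c_0\psi(3\tau)$ in degree $\alpha$. By Lemma \ref{lead} (3), $\psi(3\tau)$ is algebraic over $\mathcal A$, and so is $\psi(\tau)$. This contradicts Proposition \ref{false}.

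Thus $D=0$, that is, $K(u)=-K(-1-u)$ on $\Omega$. For $u$ in the lower half-plane this says that $K(u)=K(-u)$. The continuation through any interval $(j-1,j)$ is then also equal to $(-1)^jK(j-u)=K(-u)$. So $K$ is an even holomorphic function on $\C\setminus\Z$. It satisfies $K(u+1)=-K(u)$ and tends to $0$ as $\im(u)\to\pm\infty$. By Lemma \ref{kernel} and evenness, it has at most a pole at $0$.

Subtract a linear combination of the functions \eqref{Kpoly} with even $k$ to remove this pole. The difference is entire and tends to $0$ as $\im(u)\to\pm\infty$, so it vanishes by Liouville's theorem. Hence $\phi$ is an odd polynomial. The map $p(x)\mapsto p(x+\frac12)-p(x-\frac12)$ sends the even polynomials onto the odd ones, and $\phi$ determines $f$ up to a constant. Therefore $f$ is an even polynomial. \qed

\subsection{Proof of Corollary \ref{trans}}
The functions $m\mapsto m^s$ with $s\in\C$ are distinct characters of the multiplicative monoid $\N$, so they are linearly independent. A non-trivial combination of those with $s\notin2\N_0$ is therefore not an even polynomial, and Theorem \ref{converse} gives the first claim.

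For the second, we indicate $t$ by a superscript. By \eqref{NF} and its analogue for the crank,
\[
(q)_\infty\sum_{n\ge1}\operatorname{ospt}(n)q^n=F_1^{(3)}-F_1^{(1)}.
\]
The terms of $F_1^{(1)}(-\frac1\tau)$ in Theorem \ref{law} have $\omega\in\{1,e(\frac18)\}$, so $P(T)$ makes them $O(|\tau|^{C-M})$. For $F_1^{(3)}$ we have $D(0)=2K(-\frac12)=-i\neq0$ by \eqref{Kpoly}. The preceding argument thus applies unchanged to $F_1^{(3)}-F_1^{(1)}$. \qed

\end{document}
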